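\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\rf}[1]{(\ref{#1})}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\HH}{{\cal H}}
\newcommand{\EE}{{\cal E}}
\newcommand{\II}{{\cal I}}
\newcommand{\cR}{{\cal R}}
\newcommand{\one}{{\bf 1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ai}{{\rm Ai}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large \bf The classical limit of noncommutative target space\\ in noncritical string theory}

\vspace{30pt}
{\bf Abstract}
\end{center}

\noindent
We determine the classical limit of the nonperturbative Fermi sea projector of the $(2,2m-1)$ string, for every odd $m$ and every real closed string background. Its Wigner function tends to a step function, and the squared $L^2$ error is asymptotic to $|\Ai'(0)|\,g_s^{2/3}$ times the affine length of the Fermi curve. In the conformal background this curve has positive genus for all odd $m\geq 3$, so it is not the Chebyshev curve. The same law holds for multi-cut matrix models and, with a wall, for even $m$ and JT gravity.

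\newpage

\section{Introduction}

In a theory of quantum gravity classical geometry has to be derived, and there is no guarantee that the exact theory returns the geometry around which perturbation theory was set up. Minimal strings are one of the few places where the question can be settled, since matrix models define them at finite string coupling.

The perturbative target space of the $(2,2m-1)$ string is the curve
\beq\label{pert}
W^2=P(x)^2\,(x+u),
\eeq
where $x$ is the boundary cosmological constant, $W$ is the derivative of the disk amplitude and $P$ is a polynomial. In the conformal background it is a Chebyshev curve \cite{ss}. Exact brane amplitudes are entire in $x$ and show no trace of its two sheets \cite{david,mmss}. Ambj\o rn and Janik \cite{aj} proposed to replace \rf{pert} by a noncommutative plane $[\hat q,\hat p]=i\hbar$, $\hbar\equiv g_s$, together with the projector $K$ on the Fermi sea\footnote{They work with the complementary projector $1-K$. See \cite{gmr} for a related proposal.}. The curve should reappear as the place where the Wigner function
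\beq\label{wig}
f_K(q,p)=\int ds\; e^{-ips/\hbar}\,K(q+s/2,\,q-s/2)
\eeq
jumps from 1 to 0 when $\hbar\to0$. They verified this exactly for $m=1$. For general $m$ they gave a WKB argument, which assumes that the solution of the string equation approaches its perturbative value.

Later work has followed three lines. First, step function limits were obtained at a semiclassical level for mirror curves \cite{mz} and for one- and two-cut matrix models \cite{chat}. For matrix models before double scaling there are also rigorous asymptotics of the kernel \cite{dkmvz,kssv}. Second, for spectral projectors of Schr\"odinger operators there are proofs of strong convergence, with upper bounds on the error \cite{laf}. There the step is expected to be rounded by an integrated Airy function \cite{bz,dlms}, and Airy asymptotics have been proved for the harmonic oscillator and for smoothed projectors \cite{hz}. These theorems do not cover $K$, because the Wigner transform \rf{wig} is taken in the spectral variable of the Lax operator. Third, the real pole-free solution of the string equation \cite{bmp} has been constructed for all odd $m$ and all real couplings \cite{claeys}. It has also been argued that the conformal background is a false vacuum, and an elliptic curve was found for the true vacuum of the $(2,5)$ model \cite{ciy}.

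Here we find the limit of the exact projector in every background, together with its leading correction. {\it For odd $m$ and arbitrary real couplings there is a unique polynomial $U$ of degree $2m-1$ such that, with $\Omega=\{p^2+U(q)<0\}$ and for every bounded interval $I$,}
\beq\label{main}
\int_I dq\int_\RR dp\;\big|f_K-\one_\Omega\big|^2=|\Ai'(0)|\;L(I)\;\hbar^{2/3}+o(\hbar^{2/3}).
\eeq
If the boundary of $\Omega$ is written as $p=\pm k(q)$, then
\beq
L(I)=2\int_I|k''(q)|^{1/3}dq
\eeq
is its affine length above $I$. The interval may contain edges, nodes and multicritical points. We also obtain the profile of the boundary layer. Finally we show that in the conformal background $W^2=U(x)$ is not of the form \rf{pert} for any odd $m\geq3$. Thus the geometric picture of \cite{aj} holds, but in general with a different curve.

To our knowledge neither the limit in all backgrounds nor the law \rf{main} has been proved before. The proof needs no WKB or steepest descent analysis. It rests on an exact description of the Fermi sea in terms of Hardy spaces.

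Section 2 attaches a projector to a classical Fermi curve and states the results for it. They are proved in section 3. In section 4 we show that the projectors of minimal string theory are of this type and identify their curves.

\section{The Fermi sea of a curve}

Let $k:\RR\to[0,\infty)$ be continuous, with non-empty support $\Sigma$ bounded from above. Put $\Omega=\{|p|<k(q)\}$ and $G=\RR\setminus\Sigma$. The components of $G$ will be called gaps. We make three assumptions.
\begin{itemize}
\item[(a)] $\RR$ is a finite union of intervals on which $k$ is monotone.
\item[(b)] $k$ is $C^2$ outside a finite set $X\supset\partial\Sigma$, and on bounded sets $|k''|\leq C d^{-3/2}$, where $d(x)=\min(1,{\rm dist}(x,X))$.
\item[(c)] Either $\Sigma$ is compact and $\int k=\pi\hbar N$ with $N$ an integer (the {\it compact case}), or $k\to\infty$ for $x\to-\infty$ and $|k''|k^{-3/2}+k'^2k^{-5/2}$ is integrable near $-\infty$ (the {\it double scaled case}).
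\end{itemize}
We set $\chi=1$ in the compact case and $\chi(x)=(1+x^2)^{-1/2}$ in the double scaled case. We also choose a measurable weight $w$, which may depend on $\hbar$, with
\beq\label{w}
\one_\Sigma\leq w\leq1,\qquad w(x)\leq C_0\,\chi(x)\quad{\rm for}~x>0 .
\eeq
It describes the forbidden region, including possible walls. Throughout $0<\hbar\leq 1/2$, $\ell=\log(1/\hbar)$, and $\|\cdot\|_2$ is the Hilbert--Schmidt norm. The constants $C$ and $c$ may depend on $k$, $C_0$ and $I$, but not on $\hbar$ or $w$.

Let $H_\pm\subset L^2(\RR)$ be the Hardy spaces of functions with positive and negative momenta, and $P_\pm$ the projectors on them. Functions in $H_\pm$ extend analytically to the upper and lower half plane respectively, and a non-zero one is non-zero almost everywhere. A product of two functions in $H_\pm$ lies in the Hardy space $H^1_\pm$ and has integral zero. Define
\beq
\phi(x)=-\frac1\hbar\int_x^\infty k(y)\,dy,\qquad Q_\pm=e^{\pm i\phi}P_\pm e^{\mp i\phi}.
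\eeq
The projectors $Q_+$ and $Q_-$ quantize the regions $p>k(q)$ and $p<-k(q)$. The states annihilated by both form the space
\beq\label{H0}
\HH_0=\{h\in L^2(\RR):~e^{i\phi}h\in H_+,~~e^{-i\phi}h\in H_-\}.
\eeq
Up to a phase this is the kernel of a Toeplitz operator, a familiar way to describe spaces of entire functions \cite{mp}. Let $K_0$ be the orthogonal projector on $\HH_0$. We {\it define} $K$ as the orthogonal projector on $w\HH_0$, a space which will be seen to be closed.

In the compact case $K$ is the usual matrix model kernel. Indeed, the function
\beq\label{E}
\EE(z)=\exp\Big(\frac1{\pi\hbar}\int\log(z-y)\,k(y)\,dy\Big)
\eeq
has boundary values $|\EE|e^{\mp i\phi}$ from above and below, and its modulus is comparable to $(1+|z|)^N$. For $h\in\HH_0$ the function $h|\EE|$ therefore extends to both half planes. By Morera's theorem it is entire, and it has polynomial growth. It is thus a polynomial, of degree less than $N$ since $h\in L^2$. Conversely every such polynomial gives an element of $\HH_0$. Hence
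\beq\label{finiteN}
w\HH_0=\{P\,e^{-V/2\hbar}:~\deg P<N\},\qquad e^{-V/2\hbar}=w/|\EE| .
\eeq
This argument only requires $k$ to be bounded with compact support and $\int k=\pi\hbar N$. Every matrix model with a confining polynomial potential and fixed $\hbar N$ is of this form, with $k/\pi$ the planar density and $-2\hbar\log w$ the effective potential. Eq.\ \rf{w} is then the equilibrium condition. Assumptions (a) and (b) hold because $k^2$ is the negative part of a polynomial \cite{eq}.

We shall compare $K$ with the explicit operator
\beq\label{S}
S=1-Q_+-Q_-,\qquad S(x,y)=\frac{\sin(\phi(x)-\phi(y))}{\pi(x-y)},
\eeq
which is the kernel that a WKB treatment would suggest. To describe the boundary layer put
\beq
\II(y)=\int_y^\infty\Ai(t)\,dt,\qquad E(y)=\II(y)-\one_{y<0},\qquad \lambda(q)=-\tfrac12\big(\hbar^2k''(q)\big)^{1/3},
\eeq
with the real cube root, and
\beq
\Delta(q,p)={\rm sgn}(\lambda)\left[E\Big(\frac{p-k}{\lambda}\Big)+E\Big(\frac{-p-k}{\lambda}\Big)\right],
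\eeq
with $\Delta=0$ where $k''=0$. Our general result is the following.

{\it Under the assumptions (a)--(c) and \rf{w} one has
\beq\label{HS}
\|\chi\,(K-S)\|_2^2\leq C\log(1/\hbar).
\eeq
Moreover, for every bounded interval $I$ and uniformly in $w$,
\beq\label{layer}
\int_I dq\int_\RR dp\;\big|f_K-\one_\Omega-\Delta\big|^2=o(\hbar^{2/3}),
\eeq
and \rf{main} holds. In the compact case one may take $I=\RR$.}

Since $\|\chi K\|_2^2$ is at least of order $1/\hbar$, eq.\ \rf{HS} says that $S$ accounts for all but logarithmically many states.

\subsubsection*{The $(2,1)$ model}

The simplest model gives a check of the constants. Here $k=\sqrt{-q}$ for $q<0$ and $K$ is the Airy kernel, whose Wigner function is known \cite{aj,dlms}:
\beq
f_K(q,p)=\II\Big(2^{2/3}\,\frac{p^2+q}{\hbar^{2/3}}\Big).
\eeq
We have $k''=-1/(4k^3)$, so $\lambda=\hbar^{2/3}/(2^{5/3}k)$. Near $p=k$ the argument of $\II$ is then $(p-k)/\lambda$ to leading order, in agreement with \rf{layer}.

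\section{The semiclassical limit}

We first compare $S$ with $K_0$, then $K_0$ with $K$, and finally compute the Wigner function of $S$.

\subsection{The two branches of the curve}

If $Q_+$ and $Q_-$ were mutually orthogonal we would have $S=K_0$. Their overlap is
\beq
T=Q_-Q_+=e^{-i\phi}\,\Gamma(e^{2i\phi})\,e^{-i\phi},\qquad \Gamma(u)\equiv P_-uP_+ .
\eeq
We need two standard properties of the Hankel operator $\Gamma(u)$ \cite{peller}. In momentum space one sees that it depends only on $\check u(\xi)=\int u(x)e^{i\xi x}dx$ for $\xi>0$, and that
\beq\label{hank}
\|\Gamma(u)\|_2^2=\frac1{4\pi^2}\int_0^\infty\xi\,|\check u(\xi)|^2\,d\xi .
\eeq
Also $\Gamma(u)=\Gamma(u-\frac12)$, so $0\leq u\leq1$ implies $\|\Gamma(u)\|\leq\frac12$.

In the double scaled case choose $a$ such that $k$ is $C^2$, monotone and $\geq1$ on $(-\infty,a]$. Choose smooth functions $\beta,\eta$ with values in $[0,1]$, such that $\beta=1$ near $-\infty$, $\beta=0$ for $x\geq a$, $\eta=0$ for $x\leq0$ and $\eta=1$ near $+\infty$. In the compact case take $\beta=0$ and $\eta=1$. Write
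\beq\label{split}
e^{2i\phi}=\eta+r,\qquad r=r_1+r_2,\qquad r_1=\beta\, e^{2i\phi}.
\eeq
Then $r_2$ is supported in a bounded interval independent of $\hbar$. We claim that
\beq\label{r}
\|\Gamma(r)\|_2^2\leq C\ell .
\eeq

Let $\Theta=\xi x+2\phi(x)$, so that $\Theta'=\xi+2k/\hbar\geq\xi$. By (a) the function $1/\Theta'$ has total variation at most $C/\xi$. One integration by parts in each term of $r_2=(1-\beta)e^{2i\phi}-\eta$ gives $|\check r_2|\leq C/\xi$, and clearly $|\check r_2|\leq C$. The range $\xi<\hbar^{-2}$ thus contributes at most $C\ell$ to \rf{hank}. By Plancherel's theorem the remaining range contributes at most $C\hbar^2\int|r_2'|^2\leq C$.

For $r_1$ we integrate by parts twice. For $y\leq a$,
\beq\label{tail}
\int_{-\infty}^y e^{i\Theta}dx=\frac{e^{i\Theta(y)}}{i\Theta'(y)}+\rho,\qquad
|\rho|\leq\Big|\frac{\Theta''(y)}{\Theta'(y)^3}\Big|+\int_{-\infty}^y\Big|\Big(\frac{\Theta''}{\Theta'^3}\Big)'\Big|\,dx .
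\eeq
There are no boundary terms at $-\infty$, since $k'k^{-3/2}$ and its derivative are integrable there and hence $k'k^{-3/2}\to0$. From $\Theta'\geq\max(1+\xi,2k/\hbar)$ we get $|\rho|\leq\epsilon(y)(1+\xi)^{-3/2}$, where
\beq\label{tail2}
\epsilon(y)=\frac{|k'(y)|}{k(y)^{3/2}}+\int_{-\infty}^y\Big(\frac{|k''|}{k^{3/2}}+\frac{3k'^2}{k^{5/2}}\Big)dx\;\longrightarrow\;0\quad{\rm for}~y\to-\infty .
\eeq
Now $\check r_1$ is the integral of \rf{tail} against $-\beta'(y)\,dy$. A further integration by parts in the first term gives $|\check r_1|\leq C(1+\xi)^{-3/2}$. This proves \rf{r}.

Corresponding to \rf{split} we have $T=T_0+T_1$, with $\|T_0\|\leq\frac12$ and $\|T_1\|_2^2\leq C\ell$. Further, $P_\mp\eta P_\pm=[P_\mp,\eta]P_\pm$. The kernel of the commutator is bounded by $C/(1+|x-y|)$, and it vanishes in the compact case. So $\chi T_0$ and $\chi T_0^*$ have bounded Hilbert--Schmidt norms. Since $S^2-S=T+T^*$,
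\beq\label{SS}
\|\chi(S^2-S)\|_2^2\leq C\ell .
\eeq

The spectrum of $S$ lies in $[-1,1]$, and $K_0$ is its spectral projector for the eigenvalue 1. Let $\Pi$ be its spectral projector for the open interval $(\frac34,1)$. By the spectral theorem
\beq\label{SK}
S-K_0=(S^2-S)\,D+S\,\Pi,\qquad \|D\|\leq4 .
\eeq
To bound the rank of $\Pi$ we use the geometry of two subspaces \cite{halmos}. Define $J:{\rm Ran}\,Q_+\oplus{\rm Ran}\,Q_-\to L^2$ by $J(h_+,h_-)=h_++h_-$. Then
\beq\label{J}
JJ^*=1-S,\qquad J^*J=1+M_0+M_1,\qquad M_j=\begin{pmatrix}0&T_j^*\\T_j&0\end{pmatrix}.
\eeq
Away from their kernels $JJ^*$ and $J^*J$ are unitarily equivalent. The rank of $\Pi$ is therefore at most the dimension of the spectral subspace on which $M_0+M_1<-\frac34$. As $\|M_0\|\leq\frac12$, every unit vector $e$ in this subspace has $\|M_1e\|\geq\frac14$. Hence ${\rm rank}\,\Pi\leq16\|M_1\|_2^2\leq C\ell$. Together with \rf{SS} and \rf{SK} this gives
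\beq\label{K0S}
\|\chi(K_0-S)\|_2^2\leq C\ell .
\eeq

\subsection{The forbidden region}

First we show that no state in $\HH_0$ can be concentrated in the gaps:
\beq\label{range}
\int_\Sigma|h|^2\geq c\int_\RR|h|^2,\qquad h\in\HH_0 .
\eeq
This is a multi-cut version of the restricted range inequalities of Mhaskar and Saff (see \cite{st}).

Regard the gaps $G_1,\dots,G_n$ as arcs of the circle $\RR\cup\{\infty\}$. In the compact case the two unbounded gaps form a single arc. On each $G_j$ the function $e^{2i\phi}$ is a constant $\alpha_j$. The closed arcs are disjoint and do not cover the circle. By Runge's theorem there are polynomials $b_j$ in $(z-i)/(z+i)$ with $|b_j-\delta_{jl}|\leq1/(2n)$ on $G_l$. The function $b=\sum_j\bar\alpha_jb_j$ is analytic in the upper half plane and bounded there by a constant $C$ independent of $\hbar$. On $G$ it satisfies $\re(b\,e^{2i\phi})\geq\frac12$.

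The space $\HH_0$ is invariant under complex conjugation, so it is enough to consider real $h$. Since $b\,(e^{i\phi}h)^2\in H^1_+$,
\beq
0=\re\int b\,e^{2i\phi}h^2\;\geq\;\frac12\int_Gh^2-C\int_\Sigma h^2,
\eeq
which is \rf{range}.

It follows that $B=1-K_0(1-w^2)K_0$ satisfies $c\leq B\leq1$. Hence $w\HH_0$ is closed and
\beq\label{K}
K=w\,K_0\,B^{-1}K_0\,w .
\eeq
Inserting $B^{-1}=1+K_0(1-w^2)K_0B^{-1}$ we find
\beq
K-K_0=-(1-w)K_0-wK_0(1-w)+wK_0(1-w^2)K_0B^{-1}K_0w .
\eeq
Both $1-w$ and $1-w^2$ lie between $0$ and $\one_G$, so
\beq\label{KK0}
\|\chi(K-K_0)\|_2\leq\|\chi\one_GK_0\|_2+(1+c^{-1})\,\|\chi K_0\one_G\|_2 .
\eeq

By \rf{K0S} it suffices to estimate the right hand side with $S$ in place of $K_0$. For $x\in G$ the kernel $S(x,y)=S(y,x)$ vanishes if $y$ is in the same gap, and it is bounded by $C/(\hbar+|x-y|)$. The points $x\in G$ within distance 1 of $\Sigma$ form a bounded set, and they contribute at most $C\int dx/(\hbar+d(x))\leq C\ell$ to $\iint|S|^2$. For the other $x\in G$ we have $|S(x,y)|\leq C/(1+|x-y|)$, which is square integrable after multiplication by $\chi(x)$ or $\chi(y)$ in the double scaled case. In the compact case no such factor is needed, because $S(x,y)=0$ unless $x$ or $y$ lies in the convex hull of $\Sigma$. Thus
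\beq\label{leak}
\|\chi\one_GK_0\|_2^2+\|\chi K_0\one_G\|_2^2\leq C\ell .
\eeq
Eqs.\ \rf{K0S}, \rf{KK0} and \rf{leak} prove \rf{HS}.

\subsection{The Wigner function}

Let $I\subset[-R,R]$. Plancherel's theorem gives
\beq\label{planch}
\int_Idq\int dp\;|f_K-f_S|^2\leq2\pi\hbar\iint_{|x+y|\leq2R}|K(x,y)-S(x,y)|^2\,dx\,dy .
\eeq
In the compact case \rf{HS} bounds the double integral by $C\ell$, even for $R=\infty$. In the double scaled case fix $x_*>\max(R+1,\sup\Sigma)$. The part of the strip with $x,y\leq x_*$ is bounded, and \rf{HS} applies to it. On the rest $|x-y|\geq2$, so $S$ contributes $O(1)$. The contribution of $K$ there is at most
\beq
2\,\|\one_{x>x_*}K\|_2^2\leq C\,\|\chi\one_GK_0\|_2^2\leq C\ell,
\eeq
by \rf{K}, \rf{w} and \rf{leak}. So \rf{planch} is $O(\hbar\ell)=o(\hbar^{2/3})$, and it remains to prove \rf{layer} and \rf{main} for $f_S$.

The function $\one_\Omega$ is the Wigner transform of $\sin(sk(q)/\hbar)/\pi s$. Put $s=\hbar^{1/3}\tau$ and
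\beq
\delta=\frac1\hbar\int_{-s/2}^{s/2}\big(k(q+y)-k(q)\big)\,dy,\qquad u_\hbar(q,\tau)=\frac{e^{i\delta}-1}{2\pi i\tau}.
\eeq
As $\delta$ is odd in $s$, eq.\ \rf{S} gives the exact formula
\beq\label{fS}
f_S-\one_\Omega=\hat u_\hbar\Big(q,\frac{p-k}{\hbar^{2/3}}\Big)+\hat u_\hbar\Big(q,\frac{-p-k}{\hbar^{2/3}}\Big),\qquad
\hat u(q,y)=\int e^{-iy\tau}u(q,\tau)\,d\tau .
\eeq
For $q\notin X$ Taylor's theorem shows that
\beq
u_\hbar\longrightarrow u_0=\frac{e^{ik''(q)\tau^3/24}-1}{2\pi i\tau}.
\eeq

The convergence also holds in $L^2(I\times\RR)$. For $|s|\leq d=d(q)$ assumption (b) gives $|\delta|\leq C|\tau|^3d^{-3/2}$, and therefore $|u_\hbar|\leq C\min(\tau^2d^{-3/2},1/|\tau|)$. The square of this bound has $\tau$-integral $Cd^{-1/2}$, which is integrable in $q$, so dominated convergence applies. For $|s|>d$ we use $|e^{i\delta}-1|\leq C|s|/(\hbar+|s|)$. This region contributes at most $C\hbar^{1/3}\int_Idq/(\hbar+d)\leq C\hbar^{1/3}\ell$ to the squared norm of $u_\hbar$, which tends to zero.

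We may thus replace $u_\hbar$ by $u_0$ in \rf{fS}, with an error of squared norm $o(\hbar^{2/3})$. The Fourier transform of $(e^{-i\tau^3/3}-1)/2\pi i\tau$ is $E(y)$, since both are square integrable and have derivative $\delta(y)-\Ai(y)$, with $\delta(y)$ the Dirac distribution. After a rescaling of $\tau$, the right hand side of \rf{fS} with $u_0$ is precisely $\Delta$. This proves \rf{layer}.

The cross term in $\iint\Delta^2$ equals
\beq
2\hbar^{2/3}\int_Idq\int dy\;\hat u_0(q,y)\,\hat u_0\big(q,-y-2k\hbar^{-2/3}\big).
\eeq
The inner integral tends to zero where $k>0$, it vanishes in the gaps, and it is bounded by $Cd^{-1/2}$. The cross term is therefore $o(\hbar^{2/3})$. Each of the two diagonal terms equals $\int_I|\lambda|\,dq$ times
\beq
\int E(y)^2dy=\frac1\pi\int_{-\infty}^\infty\frac{1-\cos(\tau^3/3)}{\tau^2}\,d\tau=\frac{3^{1/6}\,\Gamma(2/3)}{\pi}=2\,|\Ai'(0)|,
\eeq
where $\Gamma(2/3)$ is Euler's function. This proves \rf{main}. In the compact case the values of $q$ outside a large interval add only $O(\hbar)$ to $\iint|f_S|^2$, again because one argument of $S$ must lie in the convex hull of $\Sigma$. Hence $I=\RR$ is allowed.

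\section{Minimal strings beyond perturbation theory}

A closed string background of the $(2,2m-1)$ theory is given by real couplings $t_j$, which we collect in
\beq
\theta(z)=\sum_{j=0}^m\frac{t_j}{j+1/2}\,z^{j+1/2},\qquad t_m=1 .
\eeq
A shift of $x$ allows us to set $t_{m-1}=0$. In sections 4.1--4.3, $m$ is odd.

\subsection{The stable curve}

We call $W$ a {\it stable curve} for $\theta$ if it has the following properties. It is analytic in the upper half plane, $W^2=U$ is a real polynomial, and $W=\theta'+O(z^{-3/2})$. Moreover it has a primitive $g$ such that on the real axis
\beq\label{stable}
k\equiv\im W\geq0,\qquad v\equiv\re g\geq0,\qquad k\,v=0 .
\eeq
We fix the imaginary constant in $g$ so that $g$ is real for large positive $x$. Then $g=\theta+O(z^{-1/2})$, and $g=v+i\hbar\phi$ on $\RR$. Conditions \rf{stable} say that all wells are filled to the same level. They are well known in matrix models \cite{david,ciy} and in the theory of Boutroux curves \cite{bertola}. We need the following statement, for which we give a short proof: {\it every background has exactly one stable curve.}

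For two stable curves Green's formula gives
\beq
\int_{\im z>0}|W_1-W_2|^2\,d^2z=\int_\RR(v_1-v_2)(k_1-k_2)\,dx=-\int_\RR(v_1k_2+v_2k_1)\,dx\leq0 .
\eeq
There is no term from infinity since $(g_1-g_2)(W_1-W_2)=O(z^{-2})$. This proves uniqueness.

For existence we use the standard properties of the equilibrium measure $\mu$ of given mass in a confining polynomial potential $V$ \cite{eq,st}. The function $V'(z)/2-\int d\mu(y)/(z-y)$ has a polynomial square and satisfies \rf{stable}. Under small changes of the coefficients and of the mass, $\mu$ varies weakly continuously and its support stays bounded.

Let $\theta_\eps$ have couplings $\eps^{m-j}t_j$, and expand at infinity
\beq
\theta_\eps'(z)\sqrt{1+z}=A_\eps(z)-\frac{n_\eps}{z}+O(z^{-2}),
\eeq
with $A_\eps$ a monic polynomial of degree $m$. For $\eps=0$ the left hand side is $z^{m-1}\sqrt{z(1+z)}$. Because $m$ is odd, it satisfies \rf{stable} and defines an equilibrium measure on $[-1,0]$ of mass $n_0>0$. For small $\eps$ let $\mu_\eps$ be the equilibrium measure of mass $n_\eps$ for $V'=2A_\eps$, and let $W_\eps=A_\eps-\int d\mu_\eps(y)/(z-y)$. Then $W_\eps=\theta_\eps'\sqrt{1+z}+O(z^{-2})$, so
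\beq
W_\eps^2=\big[\theta_\eps'^2\,(1+z)\big]_++\sum_{j=0}^{m-2}c_jz^j ,
\eeq
where $[\cdot]_+$ is the polynomial part. By continuity $c_j\to0$ for $\eps\to0$.

Let $\Lambda$ be the largest of the numbers $\eps$ and $|c_j|^{1/(2m-1-j)}$, and put $\widetilde W(z)=\Lambda^{1/2-m}W_\eps(\Lambda z)$. Then $\Lambda\to0$ and
\beq
\widetilde W^2=\big[\theta_{\eps/\Lambda}'^2\,(1+\Lambda z)\big]_++\sum_{j=0}^{m-2}\tilde c_jz^j,\qquad|\tilde c_j|\leq1 .
\eeq
Along a subsequence $\eps/\Lambda\to\eps_*\in[0,1]$, the $\tilde c_j$ converge, and $\widetilde W$ converges to a function $W$ with polynomial square. The convergence is locally bounded. It holds in the upper half plane and at all real points where the limiting polynomial is non-zero. Thus $\im W\geq0$ on $\RR$, which fixes the sign in $W=\pm\theta'_{\eps_*}+O(z^{-3/2})$ to be plus. If the primitives are based at a point where $\im W>0$, the other two conditions in \rf{stable} also pass to the limit. So $W$ is stable for $\theta_{\eps_*}$.

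If $\eps_*=0$, uniqueness gives $W=z^{m-1/2}$, so all $\tilde c_j\to0$. But in this case $\Lambda>\eps$ eventually, which means $\max|\tilde c_j|=1$. Hence $\eps_*>0$, and $\eps_*^{1/2-m}W(\eps_*z)$ is a stable curve for $\theta$.

For the stable curve, $k=\sqrt{\max(-U,0)}$ satisfies (a)--(c) whatever the multiplicities of the zeros of $U$, and $w=e^{-v/\hbar}$ satisfies \rf{w}.

\subsection{The projector of the string equation}

We recall the construction of the pole-free solution in \cite[section 2]{claeys}, where the index is our $m-1$ and $\hbar$ is absorbed by a rescaling. For all real couplings there is a $2\times2$ matrix $\Psi(z)$ of determinant 1 which is bounded near the origin and analytic off the rays $\arg z=0$, $\arg z=\pm2m\pi/(2m+1)$ and $\arg z=\pi$. With the rays oriented from left to right, its jumps $\Psi_-^{-1}\Psi_+$ are respectively
\beq
\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
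\eeq
At infinity $\Psi e^{\theta\sigma_3/\hbar}=O(|z|^{1/4})$. The matrix $\Psi$ solves the Lax pair of the string equation, and the potential in the Lax operator is the real pole-free solution.

Let $Y=\Psi\left(\begin{smallmatrix}1&0\\ \pm1&1\end{smallmatrix}\right)$ in the sectors just above and below the negative axis, and $Y=\Psi$ elsewhere. In those two sectors $\re\theta\leq0$ for large $z$, so $Y$ obeys the same bound as $\Psi$. Its only jump is $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, across $\RR$. Extend $g$ to the lower half plane by reflection. Since $g-\theta$ is bounded, the columns $\psi,\omega$ of $Y$ satisfy, at fixed $\hbar$,
\beq\label{cols}
\omega_+-\omega_-=\psi,\qquad\det(\psi,\omega)=1,\qquad \psi\,e^{g/\hbar},~\omega\,e^{-g/\hbar}=O\big((1+|z|)^{1/4}\big).
\eeq
The column $\psi$ is entire. Up to constants its entries are the Baker--Akhiezer function and its $t_0$-derivative. The Fermi sea projector of \cite{aj} is the double scaled Christoffel--Darboux kernel (cf.\ \cite{cv})
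\beq
K_{\rm str}(x,y)=\frac{\det\big(\psi(y),\psi(x)\big)}{2\pi i\,(x-y)} .
\eeq
We now show that {\it for every $\hbar$, $K_{\rm str}$ is exactly the projector $K$ of the stable curve.}

For fixed $y$ the function $K_{\rm str}(z,y)e^{g(z)/\hbar}$ is analytic and $O((1+|z|)^{-3/4})$ in each half plane. Its boundary values are thus in $H_\pm$, which means that $K_{\rm str}(\cdot,y)\in w\HH_0$.

Next let $f=wh\in w\HH_0$. Then $f=e^{-g_\pm/\hbar}F_\pm$ with $F_\pm=e^{\pm i\phi}h\in H_\pm$. For $\im\zeta>0$, eq.\ \rf{cols} gives
\beq
\int K_{\rm str}(x,\zeta)f(x)\,dx=\sum_\pm\pm\int\frac{dx}{2\pi i}\,\frac{\det\big(\psi(\zeta),\omega_\pm(x)\big)\,e^{-g_\pm(x)/\hbar}F_\pm(x)}{x-\zeta}.
\eeq
The numerators divided by $x\pm i$ lie in $H^1_\pm$, so Cauchy's formula applies. The lower term vanishes, and the upper one equals $e^{-g(\zeta)/\hbar}F_+(\zeta)$ because $\det(\psi,\omega)=1$. Letting $\zeta$ approach the real axis we obtain $\int K_{\rm str}(x,y)f(x)\,dx=f(y)$ almost everywhere.

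The kernel is symmetric, so $K_{\rm str}$ is the identity on $w\HH_0$. It annihilates the orthogonal complement, since $w\HH_0$ contains $K_{\rm str}(\cdot,y)$ and its complex conjugate. Therefore $K_{\rm str}=K$. This completes the proof of \rf{main} and \rf{layer} for all odd $m$ and all backgrounds. The polynomial in \rf{main} is unique because $\Omega$ determines $U$.

\subsection{The conformal background}

As $W$ is analytic in the upper half plane, the zeros of $U$ of odd order are real. They are the endpoints of $\Sigma$. If $\Sigma$ has $\gamma$ bounded components there are $2\gamma+1$ of them, and the curve has genus $\gamma$. The function $v$ vanishes at both ends of each of the $\gamma$ bounded gaps, so each of these contains a zero of $W=v'$, which is at least a double zero of $U$. Hence $4\gamma+1\leq2m-1$.

Suppose that $\gamma=0$, so that $W$ is a polynomial times $\sqrt{z-x_0}$ as in \rf{pert}. Introduce the genus zero string polynomial
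\beq
\cR(s)=\sum_{j=0}^m4^{-j}\binom{2j}{j}\,t_j\,s^j .
\eeq
Euler's beta integral gives
\beq
\int_{x_0}^z\frac{\cR'(s)\,ds}{\sqrt{z-s}}=\theta'(z)-\cR(x_0)\,z^{-1/2}+O(z^{-3/2}).
\eeq
The left hand side is also a polynomial times $\sqrt{z-x_0}$, and it differs from $W$ by $O(z^{-1/2})$. It therefore equals $W$, and $\cR(x_0)=0$. For $x<x_0$ we get $k(x)=\int_x^{x_0}\cR'(s)(s-x)^{-1/2}ds$, and Abel inversion yields
\beq
\cR(s)=-\frac1\pi\int_s^{x_0}\frac{k(x)\,dx}{\sqrt{x-s}}<0\qquad{\rm for}~s<x_0 .
\eeq
So $x_0$ is the smallest real root of $\cR$. We have used only $k\geq0$. Thus each background has at most one curve of the form \rf{pert} with non-negative density.

With $\nu=m-\frac12$ and unit cosmological constant, the conformal background is defined by the large $z$ expansion of the Chebyshev curve
\beq\label{cheb}
W_c(z)=2^{1-\nu}\cosh(\nu\,{\rm arccosh}\,z).
\eeq
It has the form \rf{pert} with $x_0=-1$, and $k=2^{1-\nu}\sinh(\nu\,{\rm arccosh}(-x))>0$ for $x<-1$. So it is the only candidate for a stable curve of genus zero. However
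\beq
v_c(1)=2^{1-\nu}\int_0^\pi\cos(\nu\alpha)\sin\alpha\;d\alpha=-\frac{2^{1-\nu}}{\nu^2-1},
\eeq
which is negative for $m\geq3$ and violates \rf{stable}. We conclude that {\it in the conformal background, for every odd $m\geq3$, the classical limit of the exact projector is a disconnected Fermi sea, bounded by a curve of genus}
\beq
1\leq\gamma\leq\frac{m-1}2 .
\eeq
For $m=3$ the genus is exactly one. This is the elliptic vacuum found in \cite{ciy}.

\subsection{Walls, even $m$ and JT gravity}

The perturbative curve can be retained if the eigenvalues are confined by a wall, a device familiar from \cite{djm}. For any $m$ take $W=(-1)^{m-1}W_c$, or for JT gravity \cite{sss} take $W=\sin(2\pi\sqrt z)$. In both cases $k=\im W$ satisfies (a)--(c). Let $v$ be the real part of the primitive of $W$ which vanishes at the edge $x_0$. Place a wall at any $\sigma\geq x_0$ such that $v\geq0$ on $[x_0,\sigma]$. Then $w=e^{-v/\hbar}\one_{x\leq\sigma}$ satisfies \rf{w}, and section 3 applies.

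It remains to relate this $K$ to a matrix integral. Let $k$ and $w$ be any data of the double scaled type. Define $x_N$ by $\phi(x_N)=-\pi N$ and cut off the sea there:
\beq
k_N=k\,\one_{x\geq x_N},\qquad w_N=w\,\one_{x\geq x_N},\qquad\phi_N=\max(\phi,-\pi N).
\eeq
By \rf{finiteN} the associated projector $K_N$ is the kernel of an $N\times N$ Hermitian matrix model with planar density $k_N/\pi$ and effective potential $-2\hbar\log w_N$. We claim that {\it for fixed, sufficiently small $\hbar$, $K_N\to K$ strongly as $N\to\infty$.} The smallness of $\hbar$ is only used to ensure $\HH_0\neq0$, which follows from \rf{main}.

The main step is to show that $\Gamma_N=\Gamma(e^{2i\phi_N})$ satisfies $\limsup\|\Gamma_N\|<1$. Put $\kappa=2k(x_N)/\hbar$. By \rf{tail} and \rf{tail2} the transform of $e^{2i\phi_N}-e^{2i\phi}=(1-e^{2i\phi})\one_{x<x_N}$ is, for $\xi>0$,
\beq
\frac{e^{i\xi x_N}}{i\xi}\,\frac{\kappa}{\kappa+\xi}+o(1)\,(1+\xi)^{-3/2}.
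\eeq
By P\'olya's criterion $1/(1+|\xi|)$ is the characteristic function of a real random variable $Z$. The first term is then the transform of $\eta_N(x)={\rm Prob}(x_N+Z/\kappa>x)$. This function takes values in $[0,1]$ and tends to zero uniformly on the support of $\eta$. Hence, in operator norm,
\beq\label{GN}
\Gamma_N=\Gamma(\eta+\eta_N)+\Gamma(r)+o(1),\qquad\|\Gamma(\eta+\eta_N)\|\leq\tfrac12+o(1).
\eeq

Suppose that along a subsequence there are unit vectors $e_N\in H_+$ with $\|\Gamma_Ne_N\|\to1$, converging weakly to $e_\infty$. Then $P_+e^{2i\phi_N}e_N\to0$, so $e^{2i\phi}e_\infty\in H_-$. We now use Coburn's argument \cite{coburn}. For a non-zero $h\in\HH_0$ the function
\beq
e_\infty\cdot e^{i\phi}h=\big(e^{2i\phi}e_\infty\big)\cdot e^{-i\phi}h
\eeq
lies in $H^1_+\cap H^1_-=\{0\}$, and so $e_\infty=0$. Since $\Gamma(r)$ is compact, \rf{GN} now gives $\|\Gamma_Ne_N\|\leq\frac12+o(1)$, a contradiction.

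By \rf{J} the operators $S_N$ built from $\phi_N$ thus have a common spectral gap below the eigenvalue 1 for large $N$. They converge strongly to $S$, which therefore has the same gap. Consequently $K_{0,N}$ and $K_0$ are one fixed continuous function of $S_N$ and $S$, and $K_{0,N}\to K_0$ strongly. The constant in \rf{range} is uniform in $N$, as one sees by choosing the $b_j$ for the fixed arcs obtained by adding $(-\infty,a-1)$ to the unbounded gap. Hence every factor in \rf{K} is uniformly bounded and converges strongly, which proves the claim.

\section{Discussion}

The projector proposed in \cite{aj} as the quantum target space is determined by a classical curve at every value of the string coupling. One intersects the two Hardy spaces attached to its real branches and multiplies by a weight which differs from 1 only in the forbidden region. This is why a single argument covers any number of cuts and all singular backgrounds.

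The nonperturbative definition of the theory decides which curve appears. Without a wall it is the stable curve, which for odd $m\geq3$ is not the Chebyshev curve of the worldsheet theory. With a wall in the range of section 4.4 it is the Chebyshev curve. Once the curve is fixed the remaining freedom matters little. By section 3.3, two choices of $w$ give Wigner functions whose squared distance is $O(g_s\log(1/g_s))$, well below the term of order $g_s^{2/3}$ in \rf{main}.

That term is geometric. Affine length is invariant under area preserving affine maps, which are symmetries of the Moyal product. The sign of the curvature enters the profile \rf{layer}. Where $k''<0$ one finds the form known from trapped fermions \cite{bz,dlms}, with fringes inside the sea. Where $k''>0$ particles and holes are interchanged, and the fringes lie in the empty region. For $m\geq2$ this happens at all sufficiently negative $q$.

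Our statements concern the $L^2$ norm, which is the norm defined by the trace of the noncommutative algebra. We have not proved pointwise asymptotics. For even $m$ and for JT gravity we have obtained $K$ from one explicit sequence of matrix integrals, and have not shown that all regularizations agree. It would be interesting to find the exact genus in the conformal background for $m\geq5$, and to treat the two-matrix models of general minimal strings, where the projector is no longer orthogonal.

\end{document}
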